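\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\OM}{OM}
\newcommand{\ptr}{/ \! /}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\Dt}{\frac{D}{dt}}
\newcommand{\Ds}{\frac{D}{ds}}

\title[Development most probable paths]{A short proof of the equations for development most probable paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a process obtained by developing a Brownian motion onto a manifold, one can ask for the most probable driving path that leads to a prescribed point. Grong and Sommer showed that the resulting curves, when non-singular, solve a differential system for a covector and a two-vector. We give a short proof of their theorem in its full generality, allowing torsion, arbitrary drift and a time-dependent covariance of any rank. The proof pairs the covector with the displacement of the curve under a variation, and the two-vector with the rotation of its parallel frame. The time derivatives of the two pairings differ by a single term, and a Lagrange multiplier completes the argument. The converse and the description of singular curves follow from the same computation.
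\end{abstract}

\maketitle

\section{Introduction}
The relative probability that a Euclidean Brownian motion stays near a given path is measured by the Onsager-Machlup function \cite{OM53}, which in this case is the energy of the path. If the Brownian motion is developed onto a manifold with a covariance that is anisotropic or degenerate, one can still rank curves by the energy of the paths that drive them. The critical curves between two fixed points are called \emph{development most probable paths}, or dMPPs. The main result of Grong and Sommer in \cite[Theorem~3.1]{GS} is a system of differential equations satisfied by all non-singular dMPPs.

The proof in \cite{GS} has four stages. It expresses the derivative of the development through an integral equation with an iterated curvature integral, and dualizes this equation by exchanging the order of integration and integrating by parts. It then characterizes the singular curves. Finally, it uses this characterization in a dimension count, which gives two orthogonal decompositions of the Cameron-Martin space.

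In this paper, we reach the same system with one use of the product rule and one Lagrange multiplier. A variation of the driving path displaces the curve by a vector $V_t$ and rotates its parallel frame by a skew map $A_t$. If $A_t$ is kept as a variable, then the unknowns $\lambda_t$ and $\chi_t$ of the system are simply dual to $V_t$ and $A_t$, and no integral equation appears. The multiplier supplies the final value of $\lambda_t$ at the outset. This removes the last two stages altogether, and the description of singular curves becomes a corollary. We use no frame bundle or symplectic geometry, and no maximum principle.

\subsection{Related work}
Measuring path probability on the driving process goes back to Sommer and Svane \cite{SS17}. For Riemannian manifolds with constant covariance and no drift, the equations were found in \cite{GSaniso} by reducing the equations for normal sub-Riemannian geodesics on the orthonormal frame bundle. Related Hamiltonian reductions are given in \cite{Gro12}. In the general case, the only proof known to us is that of \cite{GS}.

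Our contribution is the shorter route, and its ingredients are known. The first-order variation of the development is classical, see \cite[Theorem~4.12]{Dri04}, and the proofs of \cite[Lemma~2.1]{CGT21} and \cite[Lemma~2.1]{GS} start from the same commutation rules as ours. Pairing a linearized equation with its transpose is the adjoint method of optimal control \cite{PBGM62}, and multipliers for endpoint maps are standard in sub-Riemannian geometry \cite{Mon02}. The conclusion of our Lemma~\ref{lemma:Pairing} also occurs within the proof of \cite[Lemma~2.5]{GS}, as the outcome of the first two stages above. No result from these works is assumed below.

\subsection{Outline}
Section~\ref{sec:setting} gives the definitions and the one computation that we need. The theorem is proved in Section~\ref{sec:eqs}, followed by its converse. Section~\ref{sec:sphere} uses the sphere to check the normalization of the curvature term. Appendix~\ref{sec:AC} recalls why the usual rules of calculus apply to driving paths with only an $L^2$-derivative.

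\section{Development and its variations} \label{sec:setting}

\subsection{Developed processes and their most probable paths}
Let $M$ be a manifold with a base point $o$, and let $E \subseteq TM$ be a subbundle with a fiber metric $g$. Let $\nabla$ be an affine connection whose parallel transport preserves $E$ and $g$. We write $\Tor$ for its torsion, $R$ for its curvature, and $\ptr_t$ for parallel transport from time $0$ to time $t$ along a curve. We fix a smooth time-dependent vector field $u_t$, not necessarily with values in $E$, and a smooth family $\Sigma_t$ of symmetric positive definite maps of $E_o$. A Brownian motion $B_t$ in $E_o$ then drives the process
$$dx_t = \ptr_t \Sigma_t^{1/2} \circ dB_t + u_t(x_t) \, dt, \qquad x_0 = o.$$

Fix $T>0$. Let $\bbH$ be the Hilbert space of absolutely continuous paths $\omega:[0,T] \to E_o$ with $\omega_0 = 0$ and $\dot \omega \in L^2$, with inner product $\langle \omega, k \rangle_{\bbH} = \int_0^T \langle \dot \omega_t, \dot k_t \rangle_g \, dt$. The Onsager-Machlup function of $B_t$ is $\OM(\omega) = \frac12 \|\omega\|_{\bbH}^2$. The \emph{development} of $\omega$ is the curve $\gamma$ given by
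\begin{equation} \label{Dev}
\dot \gamma_t = u_t(\gamma_t) + w_t, \qquad w_t = \ptr_t \Sigma_t^{1/2} \dot \omega_t, \qquad \gamma_0 = o.
\end{equation}
The endpoint map $\Pi(\omega) = \gamma_T$ is smooth on the open set of paths whose development exists up to time $T$, see Appendix~\ref{sec:AC}. We denote its differential at $\omega$ by $\Pi_*$.

\begin{definition}[\cite{GS}]
Let $\gamma$ be the development of $\omega$, and put $y = \gamma_T$. It is a dMPP if $\omega$ is a critical point of $\OM$ on $\Pi^{-1}(y)$. It is singular if $\Pi_*: \bbH \to T_yM$ is not surjective.
\end{definition}

If $\gamma$ is non-singular, then near $\omega$ the set $\Pi^{-1}(y)$ is a submanifold with tangent space $\ker \Pi_*$. Such a curve is therefore a dMPP exactly when
\begin{equation} \label{Critical}
\langle \omega, k \rangle_{\bbH} = 0 \qquad \text{for all $k \in \ker \Pi_*$.}
\end{equation}
In particular, this holds if $\omega$ minimizes $\OM$ on $\Pi^{-1}(y)$.

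\subsection{Covectors and two-vectors}
For a covector $\lambda$, let $\sharp \lambda \in E$ be the vector that represents $\lambda|_E$ with respect to $g$. We write $\lambda(\nabla u_t)$ for the covector $v \mapsto \lambda(\nabla_v u_t)$. We regard two-vectors as tensors, $a \wedge b = a \otimes b - b \otimes a$, and pair an endomorphism $A$ of $E$ with a tensor by $\langle A, a \otimes b \rangle = \langle Aa, b \rangle_g$. Then
\begin{equation} \label{Skew}
\langle A, \tfrac12 \, a \wedge \sharp \lambda \rangle = \lambda(Aa) \qquad \text{if $A$ is skew-symmetric.}
\end{equation}
For $\chi \in \wedge^2 E$ and $v_1 \in TM$, the covector $K(\chi,v_1)$ is defined by
\begin{equation} \label{K}
K(\chi, v_1)(v_2) = \langle R(v_1,v_2)|_E, \chi \rangle .
\end{equation}
See Remark~\ref{re:Half} regarding this normalization.

\subsection{Variations of the endpoint}
Along the development $\gamma$ of any $\omega$, consider the following equations for $\lambda_t \in T^*_{\gamma_t}M$ and $\chi_t \in \wedge^2 E_{\gamma_t}$:
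\begin{equation} \label{Dual}
\left\{ \begin{aligned}
\Dt \lambda_t & = - \lambda_t(\nabla u_t) - \lambda_t(\Tor(\dot \gamma_t, \cdot)) + K(\chi_t, \dot \gamma_t), & \quad \lambda_T & = p, \\
\Dt \chi_t & = \frac12 \, w_t \wedge \sharp \lambda_t, & \chi_T & = 0.
\end{aligned} \right.
\end{equation}
In a parallel frame, this is a linear ODE with integrable coefficients. It thus has a unique absolutely continuous solution on $[0,T]$ for every $p \in T^*_{\gamma_T}M$.

\begin{lemma} \label{lemma:Pairing}
The solution of \eqref{Dual} satisfies, for every $k \in \bbH$,
$$p(\Pi_* k) = \int_0^T \lambda_t( \ptr_t \Sigma_t^{1/2} \dot k_t) \, dt.$$
\end{lemma}

\begin{proof}
Let $\gamma^s$ be the development of $\omega + sk$, with parallel transport $\ptr_t^s$. All derivatives in $s$ are taken at $s=0$. Define a vector $V_t$ and an endomorphism $A_t$ of $E_{\gamma_t}$ by
$$V_t = \partial_s \gamma_t^s, \qquad A_t \ptr_t e = \Ds \ptr_t^s e, \qquad e \in E_o.$$
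Then $V_0 = 0$, $A_0 = 0$ and $V_T = \Pi_* k$. The map $A_t$ is skew-symmetric, because the length of $\ptr_t^s e$ does not depend on $s$. Torsion and curvature give the commutation rules
\begin{equation} \label{Commute}
\Dt \partial_s \gamma_t^s - \Ds \partial_t \gamma_t^s = \Tor(\dot \gamma_t, V_t), \qquad \Big[ \Dt, \Ds \Big] \ptr_t^s e = R(\dot \gamma_t, V_t) \ptr_t e.
\end{equation}
Inserting \eqref{Dev} into the first rule and $\Dt \ptr_t^s e = 0$ into the second, we get
$$\Dt V_t = \nabla_{V_t} u_t + \Tor(\dot \gamma_t, V_t) + A_t w_t + \ptr_t \Sigma_t^{1/2} \dot k_t, \qquad \Dt A_t = R(\dot \gamma_t, V_t)|_E .$$
By \eqref{Skew}, \eqref{K} and \eqref{Dual}, the product rule now gives, for almost every $t$,
\begin{align*}
\frac{d}{dt} \lambda_t(V_t) & = K(\chi_t, \dot \gamma_t)(V_t) + \lambda_t(A_t w_t) + \lambda_t( \ptr_t \Sigma_t^{1/2} \dot k_t), \\
\frac{d}{dt} \langle A_t, \chi_t \rangle & = K(\chi_t, \dot \gamma_t)(V_t) + \lambda_t(A_t w_t).
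\end{align*}
Subtract and integrate. The absolutely continuous function $\lambda_t(V_t) - \langle A_t, \chi_t \rangle$ equals $0$ at $t=0$ and $p(\Pi_* k)$ at $t=T$, which proves the claim.
\end{proof}

\section{Equations for development most probable paths} \label{sec:eqs}
We can now prove the theorem of Grong and Sommer. In its statement, $\Sigma_t$ acts on $E_{\gamma_t}$ as $\ptr_t \Sigma_t \ptr_t^{-1}$.

\begin{theorem}[{\cite[Theorem~3.1]{GS}}] \label{th:Main}
Let $\gamma:[0,T] \to M$ be a non-singular dMPP. Then there are $\lambda_t \in T_{\gamma_t}^*M$ and $\chi_t \in \wedge^2 E_{\gamma_t}$ such that
\begin{equation} \label{MPP}
\left\{ \begin{aligned}
\sharp \lambda_t & = \Sigma_t^{-1} (\dot \gamma_t - u_t(\gamma_t)), \\
\Dt \lambda_t & = - \lambda_t(\nabla u_t) - \lambda_t(\Tor(\dot \gamma_t, \cdot)) + K(\chi_t, \dot \gamma_t), \\
\Dt \chi_t & = \frac12 \, \Sigma_t \sharp \lambda_t \wedge \sharp \lambda_t, \qquad \chi_T = 0.
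\end{aligned} \right.
\end{equation}
\end{theorem}

\begin{proof}
The map $\Pi_*$ is onto, and $\langle \omega, \cdot \rangle_{\bbH}$ vanishes on its kernel by \eqref{Critical}. Hence $p(\Pi_* k) := \langle \omega, k \rangle_{\bbH}$ defines a covector $p \in T^*_{\gamma_T}M$. Solve \eqref{Dual} with this $p$. By Lemma~\ref{lemma:Pairing},
$$\int_0^T \langle \dot \omega_t, \dot k_t \rangle_g \, dt = \int_0^T \langle \Sigma_t^{1/2} \ptr_t^{-1} \sharp \lambda_t, \dot k_t \rangle_g \, dt \qquad \text{for all $k \in \bbH$.}$$
Therefore $\dot \omega_t = \Sigma_t^{1/2} \ptr_t^{-1} \sharp \lambda_t$, that is, $w_t = \Sigma_t \sharp \lambda_t$. This is the first equation of \eqref{MPP}, and it turns \eqref{Dual} into the other two.
\end{proof}

\begin{remark}
The proof gives \eqref{MPP} for almost every $t$. Together with the equation of parallel transport, \eqref{MPP} is an ODE with smooth coefficients for the absolutely continuous curve $(\gamma_t, \ptr_t, \lambda_t, \chi_t)$. This curve is therefore smooth, and the equations hold for every $t$.
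\end{remark}

\begin{remark} \label{re:Half}
The factor $\frac12$ in \eqref{MPP} is tied to the normalization \eqref{K}, in which the curvature is contracted with $\chi$ over all ordered pairs of indices. This is the contraction used in the coordinate equations of \cite[Appendix~A.1]{GS}. In \cite[Section~2.3]{GS}, the tensor is instead introduced by $K(a \wedge b, v_1)(v_2) = \langle R(v_1,v_2) a, b \rangle_g$, which is half of \eqref{K}. With that convention, one replaces $\chi$ by $2\chi$ and the factor $\frac12$ must be omitted, as it is in \cite[Lemma~2.3]{GS}. Section~\ref{sec:sphere} shows that the two conventions cannot be mixed.
\end{remark}

\subsection{The converse and singular curves}
Lemma~\ref{lemma:Pairing} has two further consequences, neither of which was needed above. The second is \cite[Lemma~2.5]{GS}.

\begin{corollary} \label{cor}
Let $\gamma$ be the development of $\omega \in \bbH$.
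\begin{enumerate}[\rm (a)]
\item If \eqref{MPP} has a solution along $\gamma$, then \eqref{Critical} holds. In particular, $\gamma$ is a dMPP if it is also non-singular.
\item The curve $\gamma$ is singular if and only if the equation
$$\Dt \lambda_t = - \lambda_t(\nabla u_t) - \lambda_t(\Tor(\dot \gamma_t, \cdot))$$
has a non-zero solution with $\lambda_t|_E = 0$ for all $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the pair $(\lambda, \chi)$ solves \eqref{Dual} with $p = \lambda_T$, and $\dot \omega_t = \Sigma_t^{1/2} \ptr_t^{-1} \sharp \lambda_t$. The lemma then reads $\lambda_T(\Pi_* k) = \langle \omega, k \rangle_{\bbH}$. For (b), the curve is singular if and only if $p \circ \Pi_* = 0$ for some $p \neq 0$. By the lemma, this means that the solution of \eqref{Dual} has $\sharp \lambda \equiv 0$. The solutions of \eqref{Dual} with this property are the pairs $(\lambda, 0)$ with $\lambda$ as in (b).
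\end{proof}

\section{Example: The round sphere} \label{sec:sphere}
We show that the constant in the curvature term is forced. Let $M$ be the unit sphere $\mathbb{S}^2$ with its Levi-Civita connection, $E = TM$ and $u_t = 0$. There are no singular curves, by Corollary~\ref{cor}(b). At a point $y$, choose a positive definite $\Sigma$ with distinct eigenvalues, a unit vector $a$ that is not an eigenvector, and a unit vector $b \perp a$. Then $\langle b, \Sigma^{-1} a \rangle_g \neq 0$.

For small $T$, solve \eqref{MPP} backwards from $\gamma_T = y$, $\sharp \lambda_T = \Sigma^{-1} a$ and $\chi_T = 0$, keeping $\Sigma$ parallel, and put $o = \gamma_0$. By Corollary~\ref{cor}(a), $\gamma$ is a dMPP. Let $b_t$ be parallel with $b_T = b$. Since $\dot \gamma_T = a$ and $R(a,b)a = -b$, we have
$$K(\chi_t, \dot \gamma_t)(b_t) = (T-t) \langle b, \Sigma^{-1} a \rangle_g + O\big((T-t)^2\big),$$
so the curvature term does not vanish identically. As $E = TM$, the first and third equations of \eqref{MPP} determine $\lambda$ and $\chi$ from $\gamma$. Hence this dMPP does not solve the system in which $K$ is halved and the factor $\frac12$ is kept.

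\appendix
\section{Absolutely continuous driving paths} \label{sec:AC}
For completeness, we recall the standard ODE argument showing that $\Pi$ is smooth and that \eqref{Commute} holds almost everywhere when $\omega, k \in \bbH$. In a chart, write $\nabla = d + \Gamma$, let $x_t$ be the coordinates of $\gamma_t$, and let $P_t$ be the matrix of $\ptr_t$. Then
$$\dot x_t = u_t(x_t) + P_t \Sigma_t^{1/2} \dot \omega_t, \qquad \dot P_t = - \Gamma_{x_t}(\dot x_t) P_t.$$
For $z = (x,P) \in \mathbb{R}^N$, this has the form $\dot z_t = F(t, z_t, \dot \omega_t)$, where $F$ is smooth and is affine in its last argument. On an interval $[t_0,t_1]$ where $\gamma$ stays in the chart, the map
$$G(z, \zeta, \omega) = z - \zeta - \int_{t_0}^{\, \cdot} F(r, z_r, \dot \omega_r) \, dr$$
is therefore smooth from an open subset of $C([t_0,t_1], \mathbb{R}^N) \times \mathbb{R}^N \times \bbH$ to $C([t_0,t_1], \mathbb{R}^N)$. Its derivative in $z$ is $h \mapsto h - \int_{t_0}^{\, \cdot} L_r h_r \, dr$, with $L = \partial_z F$ integrable. This is invertible, since the $n$-th power of the integral operator has norm at most $\|L\|_{L^1}^n/n!$. By the implicit function theorem, the solution $z$ depends smoothly on its initial value $\zeta$ and on $\omega$. Dividing $[0,T]$ into finitely many such intervals, we see that $\Pi$ is smooth and has an open domain.

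Differentiating $G = 0$ along $\omega + sk$ shows that $\partial_s z$ is absolutely continuous in $t$, with $\partial_t \partial_s z = \partial_s \partial_t z$ almost everywhere. After cancelling these mixed derivatives, the left-hand sides in \eqref{Commute} become
$$\Gamma(\partial_t x) \partial_s x - \Gamma(\partial_s x) \partial_t x \qquad \text{and} \qquad (d\Gamma + \Gamma \wedge \Gamma)(\partial_t x, \partial_s x) P e,$$
which are the coordinate expressions of the right-hand sides.

\end{document}
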